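\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Pow}{\mathcal P}
\newcommand{\non}{\mathtt{non}}
\newcommand{\cf}{\mathrm{cf}}

\title{Compact ideal QN-spaces and sharp bounds for uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwela proved that, consistently, some weak P-ideal $\I$ distinguishes $\I$wQN-spaces from wQN-spaces. We remove the set-theoretic assumption by defining an explicit coanalytic weak P-ideal $\I$ for which every $\sigma$-compact space is an $\I$QN-space. Thus, in ZFC, the unit interval is an $\I$QN-space which is not a wQN-space, and it refutes the Scheepers Conjecture for $\I$. The complexity is optimal: $[0,1]$ is not an $\I$wQN-space for any analytic weak P-ideal $\I$.

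We also determine whether the upper bound in Kwela's inequalities $\bb\leq\non(\I\text{QN-space})\leq\non(\I\text{wQN-space})\leq\dd$ must be attained. In ZFC there is a weak P-ideal $\I$ such that all unions of fewer than $\cf(\dd)$ compact spaces are $\I$QN-spaces. On the other hand, it is consistent that $\non(\I\text{wQN-space})\leq\cf(\dd)<\dd$ for all weak P-ideals.

Finally, under $\pp=\cc$ an ideal $\I$ distinguishes $\I$wQN-spaces from wQN-spaces if and only if it is tall.
\end{abstract}

\maketitle

\section{Preliminaries}

This section contains definitions, a summary of earlier work and three elementary lemmas. In Section 2 we prove our main result, Theorem \ref{main}, which gives in ZFC a coanalytic weak P-ideal $\I$ making all $\sigma$-compact spaces $\I$QN-spaces. We then show that it is optimal in two respects. Section 3 deals with the uniformity numbers, and Section 4 with arbitrary tall ideals.

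\subsection{Ideals}

A family of sets is \emph{hereditary} if it is closed under subsets. An \emph{ideal} on a countably infinite set $\Omega$ is a hereditary family $\I\subseteq\Pow(\Omega)$ which is closed under finite unions, contains all finite sets and omits $\Omega$. We transfer ideals to $\omega$ by arbitrary bijections, and give $\Pow(\Omega)$ the topology of $2^\Omega$. An ideal $\I$ is:
\begin{itemize}
\item \emph{tall} if each infinite set has an infinite subset in $\I$;
\item a \emph{weak P-ideal} if for each sequence $(A_n)\subseteq\I$ there is $P\notin\I$ such that all $P\cap A_n$ are finite.
\end{itemize}
We write $\Fin=[\omega]^{<\omega}$. The ideal $\Fin\otimes\Fin$ consists of the subsets of $\omega\times\omega$ with only finitely many infinite vertical sections. By $\D_\I$ we denote the set of functions $g\colon\Omega\to\omega$ with all fibers in $\I$.

The following form of the characterization of meager ideals (cf.\ \cite{Talagrand}) is well known.

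\begin{lem}\label{intervals}
Let $\mathcal H\subseteq\Pow(\omega)$ be a hereditary family which is closed under finite modifications and has the Baire property. Then there is a partition of $\omega$ into consecutive finite intervals $(J_n)$ such that one of the following holds:
\begin{itemize}
\item[(i)] no member of $\mathcal H$ contains infinitely many $J_n$;
\item[(ii)] each set disjoint from infinitely many $J_n$ is in $\mathcal H$.
\end{itemize}
If $\mathcal H$ is an ideal, then (i) holds.
\end{lem}

\begin{proof}
By the zero-one law, $\mathcal H$ or its complement is comeager. A comeager set contains, for some $Z\subseteq\omega$ and some $(J_n)$, all sets which agree with $Z$ on infinitely many $J_n$ (\cite[Theorem 5.2]{Blass}). If $\mathcal H$ is meager, we get (i) by passing from a set $A$ to $A\cap Z$. Otherwise we get (ii) by passing from $A$ to $A\cup Z$. In case (ii), $\omega$ is the union of two members of $\mathcal H$.
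\end{proof}

\subsection{$\I$QN-spaces and $\I$wQN-spaces}

A sequence $(f_p)_{p\in\Omega}\subseteq\R^X$ \emph{$\I$QN-converges to $0$} if there are positive reals $\varepsilon_p$ such that $\{p:\varepsilon_p\geq\delta\}\in\I$ for all $\delta>0$ and $\{p:|f_p(x)|\geq\varepsilon_p\}\in\I$ for all $x\in X$. A topological space $X$ is:
\begin{itemize}
\item an \emph{$\I$QN-space} if each sequence of continuous real functions on $X$ with pointwise limit $0$ $\I$QN-converges to $0$;
\item an \emph{$\I$wQN-space} (here $\Omega=\omega$) if for each such sequence $(f_n)$ there is a strictly increasing $e\in\omega^\omega$ such that $(f_{e(k)})_k$ $\I$QN-converges to $0$.
\end{itemize}
These notions come from \cite{DC}. For $\I=\Fin$ they are the QN-spaces and wQN-spaces of \cite{BRR}. Every $\I$QN-space is an $\I$wQN-space, and both classes grow with $\I$.

If $\I$ is not tall, the ideal notions agree with the classical ones (\cite[Corollary 3.4]{BDS}). If $\I$ is not a weak P-ideal, all spaces are $\I$QN-spaces (\cite[Theorem 1.4]{Supina}). So the problem of distinguishing the ideal notions from the classical ones (\cite[Problem 3.7]{BDS}) is of interest for tall weak P-ideals. \v{S}upina \cite[Theorem 1.5]{Supina} separated $\I$QN-spaces from QN-spaces for some weak P-ideal under $\pp=\cc$. Kwela \cite[Theorem 2.11]{Kwela} separated $\I$wQN-spaces from wQN-spaces for some weak P-ideal, assuming that $\bb<\bb_\J$ for some ideal $\J$. Here $\bb_\J$ is the bounding number of $\omega^\omega$ modulo $\J$. Corollary \ref{separation} gives both separations at once in ZFC.

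\begin{lem}\label{basic}
Let $\I$ be an ideal.
\begin{itemize}
\item[(a)] A sequence $(f_p)$ $\I$QN-converges to $0$ on $X$ if and only if there is $g\in\D_\I$, called a \emph{witness}, such that $\{p:|f_p(x)|\geq2^{-g(p)}\}\in\I$ for all $x\in X$.
\item[(b)] A countable union of $\I$QN-subspaces is an $\I$QN-space.
\item[(c)] Continuous images of $\I$wQN-spaces and closed subspaces of metrizable $\I$wQN-spaces are $\I$wQN-spaces.
\end{itemize}
\end{lem}

\begin{proof}
{\bf (a):} Given $g$, put $\varepsilon_p=2^{-g(p)}$. Given $(\varepsilon_p)$, let $g(p)$ be the least $m$ with $\varepsilon_p>2^{-m-1}$. Then $g\in\D_\I$, and $\varepsilon_p\leq2^{-g(p)}$ whenever $g(p)>0$.

{\bf (b):} Let $g_i$ be a witness on the $i$-th subspace, and put $g=\min_i\max(g_i,i)$. Then $g\in\D_\I$, and $g\leq g_i$ outside the set $\{p:g_i(p)<i\}\in\I$. So $g$ is a witness on the union.

{\bf (c):} The first part is immediate. For the second, extend each $f_n$ continuously from the closed set $F$ and multiply it by $\max(0,1-n\operatorname{dist}(\cdot,F))$. The new sequence tends to $0$ everywhere.
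\end{proof}

\subsection{Uniformity numbers}

For $\pp$, $\bb$ and $\dd$ see \cite{Blass}. The least size of a perfectly normal space which is not an $\I$QN-space is denoted by $\non(\I\text{QN-space})$, and similarly for $\I$wQN-spaces.

\begin{thm}[Kwela, {\cite[Theorem 2.7]{Kwela}}]\label{Kwela}
Every weak P-ideal $\I$ satisfies
$$\bb\leq\non(\I\text{QN-space})\leq\non(\I\text{wQN-space})\leq\dd.$$
Both uniformity numbers equal $\bb$ if $\I$ is contained in an $F_\sigma$ ideal.
\end{thm}

Later, Repick\'y \cite{Repicky} extended the bound $\non(\I\text{wQN-space})\leq\bb$ to the class of capacitous ideals, and Filip\'ow and Kwela \cite{FK} proved that $\non(\I\text{QN-space})=\bb$ for coanalytic weak P-ideals. In the other direction, \cite[Lemma 2.13]{Kwela} and a theorem of Canjar \cite{Canjar} give a weak P-ideal with $\non(\I\text{wQN-space})\geq\cf(\dd)$.

We will use a variant of the combinatorial description in \cite[Theorem 2.3]{Kwela}. For an ideal $\I$ on $\omega$, $g\in\D_\I$ and a strictly increasing $e\in\omega^\omega$, put
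$$\B_\I(g,e)=\bigl\{h\in\omega^\omega:\ \{k:e(k)\leq h(g(k))\}\in\I\bigr\}.$$

\begin{lem}\label{B}
\begin{itemize}
\item[(a)] If $h_0,h_1\in\B_\I(g,e)$ and $h\leq^*\max(h_0,h_1)$, then $h\in\B_\I(g,e)$.
\item[(b)] If $\I$ is a weak P-ideal, then $\B_\I(g,e)\neq\omega^\omega$.
\item[(c)] Each $\I$wQN-subspace of $\omega^\omega$ is contained in some $\B_\I(g,e)$.
\end{itemize}
\end{lem}

\begin{proof}
Item (a) holds because the fibers of $g$ are in $\I$. For (b), take $P\notin\I$ on which $g$ is finite-to-one, and then $h$ such that $h(g(k))\geq e(k)$ for all $k\in P$. For (c), consider the continuous functions
$$f_n(h)=\sum_m2^{-m}\min\Bigl(1,\frac{h(m)+1}{n+1}\Bigr).$$
They tend to $0$ pointwise, and $e(k)\leq h(g(k))$ implies $f_{e(k)}(h)\geq2^{-g(k)}$. Now apply Lemma \ref{basic}(a).
\end{proof}

\section{Compact $\I$QN-spaces}

Let $\Sigma=\{s\in\Fin:|s|\geq2\}$. We use two notions of smallness for subsets of $\Sigma$.

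Let $\W$ consist of all $A\subseteq\Sigma$ such that each infinite $M\subseteq\omega$ has only finitely many initial segments in $A$. This is a coanalytic ideal on $\Sigma$.

Let $\chi(A)$ be the chromatic number of the hypergraph $A\subseteq\Sigma$. That is, $\chi(A)$ is the least $n$ such that $\omega$ can be colored with $n$ colors leaving no member of $A$ monochromatic, and $\chi(A)=\infty$ if there is no such $n$. The function $\chi$ is monotone, is finite on finite sets and satisfies $\chi(A\cup B)\leq\chi(A)\chi(B)$. By compactness of the spaces $n^\omega$,
\begin{equation}\label{lsc}
\chi(A)=\sup\{\chi(F):F\subseteq A\text{ is finite}\}.
\end{equation}
Moreover,
\begin{equation}\label{pigeon}
A\in\W\ \Longrightarrow\ \chi(\Sigma\setminus A)=\infty.
\end{equation}
Indeed, a finite coloring has an infinite color class, and its sufficiently long initial segments lie in $\Sigma\setminus A$.

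Like the ideal in \cite[Lemma 2.13]{Kwela}, ours is an intersection of two ideals.

\begin{df}
Let $\Omega=\omega\times\omega\times\Sigma$. For $A\subseteq\Omega$ write $A_{r,l}=\{s:(r,l,s)\in A\}$. We put $A\in\I_\chi$ if both of the following hold:
\begin{itemize}
\item[(I1)] for every $r$, we have $A_{r,l}\in\W$ for all but finitely many $l$;
\item[(I2)] for all but finitely many $r$, we have $\sup_l\chi(A_{r,l})<\infty$.
\end{itemize}
\end{df}

\begin{lem}\label{weakP}
$\I_\chi$ is a coanalytic weak P-ideal.
\end{lem}

\begin{proof}
Each of the two conditions defines an ideal. The first is coanalytic, and the second is Borel by \eqref{lsc}.

Let $A^0\subseteq A^1\subseteq\cdots$ be members of $\I_\chi$. For $r\leq n$ use (I1) to pick $l(r,n)$ with $A^n_{r,l(r,n)}\in\W$. By \eqref{lsc} and \eqref{pigeon} there is a finite set $F_{r,n}\subseteq\Sigma\setminus A^n_{r,l(r,n)}$ with $\chi(F_{r,n})>n$. The set
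$$P^n=\{(r,l(r,n),s):r\leq n,\ s\in F_{r,n}\}$$
is finite and disjoint from $A^n$. Hence $P=\bigcup_nP^n$ has finite intersection with each $A^n$. Since $\sup_l\chi(P_{r,l})=\infty$ for every $r$, we have $P\notin\I_\chi$.
\end{proof}

\begin{lem}\label{compact}
Every compact space is an $\I_\chi$QN-space.
\end{lem}

\begin{proof}
Let $X$ be compact and let $(f_p)_{p\in\Omega}$ be continuous functions on $X$ with pointwise limit $0$. For $r,l\in\omega$ and $x\in X$ define
\begin{align*}
C_{r,l}(x)&=\{\max s:\ s\in\Sigma,\ |f_{(r,l,s)}(x)|\geq2^{-r-l}\},\\
T_{r,l}&=\{s\in\Sigma:\ s\subseteq C_{r,l}(x)\text{ for some }x\in X\}.
\end{align*}
Each $C_{r,l}(x)$ is finite.

We claim that $T_{r,l}\in\W$. Only finitely many $s\in\Sigma$ have a given maximum $j$, so the set $\{x:j\in C_{r,l}(x)\}$ is closed. Suppose that an infinite $M$ has infinitely many initial segments in $T_{r,l}$. Then these closed sets, for $j\in M$, have the finite intersection property. So $M\subseteq C_{r,l}(x)$ for some $x$, which is impossible.

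Define
$$g(r,l,s)=\begin{cases}r&\text{if }s\in T_{r,l},\\ r+l&\text{otherwise.}\end{cases}$$
Let $A=g^{-1}[\{m\}]$. Then $A_{r,l}\subseteq T_{r,l}$ for $l>m$, and $A_{r,l}=\emptyset$ for $r>m$. Thus $A$ satisfies (I1) and (I2), and $g\in\D_{\I_\chi}$.

Fix $x\in X$ and let $E=\{p:|f_p(x)|\geq2^{-g(p)}\}$. We must show that $E\in\I_\chi$. If $s\in E_{r,l}$, then $\max s\in C_{r,l}(x)$. So all $E_{r,l}$ are finite, and (I1) holds.

If $s\in E_{r,l}\setminus T_{r,l}$, then $s$ meets $C_{r,l}(x)$ but is not contained in it. The characteristic function of $C_{r,l}(x)$ therefore shows that
$$\chi(E_{r,l}\setminus T_{r,l})\leq2.$$
If $s\in E_{r,l}\cap T_{r,l}$, then $|f_{(r,l,s)}(x)|\geq2^{-r}$. For a fixed $r$ this happens for only finitely many pairs $(l,s)$. Hence, for every $r$, the numbers $\chi(E_{r,l})$ are all finite and almost all of them are at most $2$. This gives (I2).
\end{proof}

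\begin{thm}\label{main}
There is a coanalytic weak P-ideal $\I$ on $\omega$ such that every $\sigma$-compact space is an $\I$QN-space.
\end{thm}

\begin{proof}
By Lemmas \ref{weakP}, \ref{compact} and \ref{basic}(b), any copy of $\I_\chi$ on $\omega$ works.
\end{proof}

Next we show that no analytic weak P-ideal has this property. The last step of the proof is in the spirit of Christensen's results on spaces of compact sets \cite{Christensen}.

\begin{thm}\label{analytic}
If $\I$ is an analytic weak P-ideal on $\omega$, then no metrizable $\I$wQN-space contains a copy of the Cantor set.
\end{thm}

\begin{proof}
Suppose otherwise. By Lemma \ref{basic}(c), all compact metrizable spaces are $\I$wQN-spaces. For $\C\subseteq\Fin$, $g\in\omega^\omega$ and $y\in\Fin^\omega$ put
$$E(\C,g,y)=\{k\in\omega:\ k\in y(g(k))\text{ and }y(g(k))\in\C\},$$
and let
$$\mathfrak A=\{\C\subseteq\Fin:\ \exists_{g\in\D_\I}\ \forall_{y\in\Fin^\omega}\ E(\C,g,y)\in\I\}.$$
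Note that $\mathfrak A$ is closed under taking subfamilies.

{\bf Step 1:} \emph{each nonempty hereditary $\C\subseteq\Fin$ which is closed in $\Pow(\omega)$ belongs to $\mathfrak A$.}

A hereditary subfamily of $\Fin$ is closed exactly when it does not contain $[M]^{<\omega}$ for any infinite $M$. Let $\C'$ consist of all sets $e[C]$ with $C\in\C$ and $e\in\omega^\omega$ strictly increasing. This family is hereditary, and we check that it is closed. Suppose that $[M]^{<\omega}\subseteq\C'$, where $M=\{m_0<m_1<\cdots\}$. Then for each $n$ there is $C_n\in\C$ such that $|C_n\cap[0,m_i]|>i$ for all $i\leq n$. A cluster point of $(C_n)$ is an infinite member of $\C$, a contradiction.

Thus $X=(\C')^\omega\subseteq\Pow(\omega)^\omega$ is compact. The functions $f_n(x)=\sum\{2^{-m}:n\in x(m)\}$ are continuous and tend to $0$ on $X$. Take a subsequence $(f_{e(k)})$ with a witness $g\in\D_\I$. Given $y\in\Fin^\omega$, let $x(m)=e[y(m)]$ if $y(m)\in\C$, and $x(m)=\emptyset$ otherwise. Then $x\in X$ and
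$$E(\C,g,y)\subseteq\{k:f_{e(k)}(x)\geq2^{-g(k)}\}\in\I.$$

{\bf Step 2:} \emph{$\mathfrak A$ is an analytic subset of $\Pow(\Fin)$.}

Give $\Fin^\omega$ the product of discrete topologies. Suppose that $E(\C,g,y)\in\I$ for all $y\in\bigcap_iU_i$, where the sets $U_i$ are open and dense. We show that the same is then true for an arbitrary $y$. Build $y',y''\in\Fin^\omega$ through initial segments of equal length. At stage $2i$, extend the segment of $y'$ so as to ensure $y'\in U_i$, and let $y''$ copy $y$ on the new coordinates. At stage $2i+1$, exchange the roles. Then $y',y''\in\bigcap_iU_i$ and $y(m)\in\{y'(m),y''(m)\}$ for all $m$, so
$$E(\C,g,y)\subseteq E(\C,g,y')\cup E(\C,g,y'')\in\I.$$

Hence ``for all $y$'' can be replaced by ``for comeager many $y$'' in the definition of $\mathfrak A$. By Novikov's theorem (\cite[Theorem 29.22]{Kechris}), this quantifier preserves analytic sets. The map $E$ is continuous and the sets $\I$ and $\D_\I$ are analytic, so $\mathfrak A$ is analytic.

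{\bf Step 3:} \emph{$\J=\{M\subseteq\omega:[M]^{<\omega}\in\mathfrak A\}$ is an analytic ideal.}

It is analytic by Step 2. We have $M\in\J$ if and only if there is $g\in\D_\I$ such that $\I$ contains every subset of $M$ on which $g$ is finite-to-one. So $\J$ is hereditary and contains $\Fin$. If $g_0$ works for $M_0$ and $g_1$ works for $M_1$, then $\min(g_0,g_1)$ works for $M_0\cup M_1$. Finally, $\omega\notin\J$ because $\I$ is a weak P-ideal.

{\bf Step 4:} \emph{a contradiction.}

By Lemma \ref{intervals} there are pairwise disjoint finite sets $J_u$, $u\in\omega^{<\omega}$, such that no member of $\J$ contains infinitely many of them. For a nonempty tree $T\subseteq\omega^{<\omega}$ let
$$\C_T=\Bigl\{C:\ C\subseteq\bigcup_{u\subseteq t}J_u\text{ for some }t\in T\Bigr\}.$$
If $[M]^{<\omega}\subseteq\C_T$ for an infinite $M$, then $\{u:M\cap J_u\neq\emptyset\}$ is an infinite chain in $T$. So for well-founded $T$ the family $\C_T$ is closed, and $\C_T\in\mathfrak A$ by Step 1. If $T$ has an infinite branch $b$, then $M=\bigcup_{u\subseteq b}J_u\notin\J$ and $[M]^{<\omega}\subseteq\C_T$, so $\C_T\notin\mathfrak A$. The map $T\mapsto\C_T$ is Borel. By Step 2 the set of well-founded trees is analytic, which is false.
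\end{proof}

A sequence $(U_n)$ of proper open subsets of $X$ is an \emph{$\I$-$\gamma$-cover} if $\{n:x\notin U_n\}\in\I$ for each $x\in X$. For $\I=\Fin$ we speak of \emph{$\gamma$-covers}. The space $X$ satisfies $S_1(\Gamma,\I\text{-}\Gamma)$ if from any sequence of $\gamma$-covers one can select one member of each so as to form an $\I$-$\gamma$-cover. The Scheepers Conjecture for $\I$ says that, for perfectly normal spaces, this is equivalent to being an $\I$wQN-space. In \cite[Corollary 2.14]{Kwela} it is refuted for a weak P-ideal under the assumption $\bb<\bb_\J$.

\begin{cor}\label{separation}
There is a coanalytic weak P-ideal $\I$ such that $[0,1]$ is an $\I$QN-space, hence an $\I$wQN-space, while it is not a wQN-space and does not satisfy $S_1(\Gamma,\I\text{-}\Gamma)$.
\end{cor}

\begin{proof}
Take $\I$ from Theorem \ref{main}. The known fact that $[0,1]$ is not a wQN-space follows from Theorem \ref{analytic} applied to $\Fin$. Identify $(\omega+1)^\omega$ with a Cantor set $C\subseteq[0,1]$ and put $U_{n,k}=[0,1]\setminus\{x\in C:x(n)=k\}$ for $n,k\in\omega$. Each $(U_{n,k})_k$ is a $\gamma$-cover, but a selection $(U_{n,k_n})_n$ does not cover the point $(k_n)_n\in C$.
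\end{proof}

Among analytic spaces, no weak P-ideal gives a larger class than $\I_\chi$ does.

\begin{cor}
The following are equivalent for an analytic subset $X$ of a Polish space:
\begin{itemize}
\item[(a)] $X$ is $\sigma$-compact;
\item[(b)] $X$ is an $\I_\chi$QN-space;
\item[(c)] $X$ is an $\I$wQN-space for some weak P-ideal $\I$.
\end{itemize}
\end{cor}

\begin{proof}
We already know that (a)$\Rightarrow$(b)$\Rightarrow$(c). By Hurewicz's theorem (\cite[Theorem 21.18]{Kechris}, applied in a metrizable compactification), an analytic space which is not $\sigma$-compact contains a closed copy of $\omega^\omega$. By Lemmas \ref{basic}(c) and \ref{B}, such a space fails (c).
\end{proof}

\section{Extreme values of the uniformity numbers}

We start with the value $\bb$. The next theorem contains the second part of Theorem \ref{Kwela}, since $F_\sigma$ ideals are weak P-ideals. It overlaps with the results of \cite{FK} and \cite{Repicky} quoted above, but it uses only the Baire property.

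\begin{thm}\label{bthm}
Let $\I$ be a weak P-ideal on $\omega$ such that $\Phi^{-1}[\I]$ has the Baire property for every continuous $\Phi\colon\Pow(\omega)\to\Pow(\omega)$. Then
$$\non(\J\text{QN-space})=\non(\J\text{wQN-space})=\bb$$
for all ideals $\J\subseteq\I$. In particular, this holds if $\I$ is an analytic or coanalytic weak P-ideal.
\end{thm}

\begin{proof}
We show that the nondecreasing members of each $\B_\I(g,e)$ form a $\leq^*$-bounded set. By Lemma \ref{B}(c), an unbounded set of $\bb$ nondecreasing functions is then not an $\I$wQN-space, and the first part of Theorem \ref{Kwela} finishes the proof.

Let $D_k$ be the interval of integers $[\min(g(k),e(k)),e(k)]$, and put $\Phi(A)=\{k:D_k\subseteq A\}$. The map $\Phi$ is continuous and monotone. Since $\{k:\min D_k\leq m\}\in\I$ for all $m$, the family $\mathcal H=\Phi^{-1}[\I]$ is closed under finite modifications. Take $(J_n)$ from Lemma \ref{intervals}.

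As $\I$ is a weak P-ideal, there is $P\notin\I$ such that each $J_n$ meets $D_k$ for only finitely many $k\in P$. Choose $n_0<n_1<\cdots$ so that no $D_k$ with $k\in P$ meets two of the sets $J_{n_i}$. For $t=0,1$ let $A_t=\omega\setminus\bigcup_iJ_{n_{2i+t}}$. Then $P\subseteq\Phi(A_0)\cup\Phi(A_1)$. So alternative (ii) fails, and (i) holds.

Let $h\in\B_\I(g,e)$ be nondecreasing, and suppose that $h(\min J_n)\geq\max J_n$ for infinitely many $n$. Let $A$ be the union of infinitely many such intervals, no two of them adjacent. If $k\in\Phi(A)$, then $D_k$ lies in one of these $J_n$, so
$$e(k)\leq\max J_n\leq h(\min J_n)\leq h(g(k)).$$
Thus $A\in\mathcal H$, contradicting (i). Hence $h(n)\leq h(\min J_n)<\max J_n$ for almost all $n$.
\end{proof}

If we drop definability, Theorem \ref{main} extends to longer unions. As in Canjar's construction \cite{Canjar}, at each step we use a function not dominated by those considered so far.

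\begin{thm}\label{cfd}
There is a weak P-ideal $\I$ such that every union of fewer than $\cf(\dd)$ compact subspaces is an $\I$QN-space. In particular, $\non(\I\text{QN-space})\geq\cf(\dd)$.
\end{thm}

\begin{proof}
We work on $\Omega=\omega\times\omega$. Let $c_0\subseteq\R^\Omega$ be the set of sequences tending to $0$, with the product topology. There are compact sets $K_\xi\subseteq c_0$, $\xi<\dd$, such that each compact subset of $c_0$ lies in one of them (cf.\ \cite{vE}). Indeed, the compact subsets of $c_0$ form a coanalytic set in the hyperspace of $\R^\Omega$. This set is a union of $\omega_1$ Borel sets, hence of $\dd$ compact sets, and the union of a compact family of compact sets is compact.

Fix a dominating family $\{d_\alpha:\alpha<\dd\}$ and write $E(x,g)=\{p:|x(p)|\geq2^{-g(p)}\}$. We will choose $g_\alpha\colon\Omega\to\omega$ and $P_\alpha\subseteq\Omega$ for $\alpha<\dd$. For $\alpha\leq\dd$ let $\I_\alpha$ be generated, under finite unions and subsets, by the columns $\{n\}\times\omega$ and the sets $E(x,g_\beta)$ with $x\in K_\xi$ and $\xi\leq\beta<\alpha$. We require that:
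\begin{itemize}
\item[(a)] $g_\alpha(n,k)$ depends only on $n$ and tends to infinity with $n$;
\item[(b)] $P_\alpha$ has finite vertical sections, and $k>d_\alpha(n)$ for $(n,k)\in P_\alpha$;
\item[(c)] $P_\beta\notin\I_{\alpha+1}$ for all $\beta\leq\alpha$.
\end{itemize}

Suppose that we have reached stage $\alpha$. By (a), the sets $E(x,g_\beta)$ have finite vertical sections, so $\I_\alpha\subseteq\Fin\otimes\Fin$. By (c), $P_\beta\notin\I_\alpha$ for $\beta<\alpha$. Each family $\{A:\exists_{x\in K_\xi}\ A\subseteq E(x,g_\beta)\}$ is compact, being a projection of a closed subset of $\Pow(\Omega)\times K_\xi$. The union operation is continuous. Hence $\I_\alpha=\bigcup\mathfrak L$ for a collection $\mathfrak L$ of fewer than $\dd$ compact hereditary families.

{\bf Choice of $P_\alpha$:} The sets $R_m=\{(n,k):n\geq m,\ k>d_\alpha(n)\}$ are not in $\Fin\otimes\Fin$. So for $\mathcal L\in\mathfrak L$ and $m\in\omega$ there is $h_{\mathcal L}(m)$ with $R_m\cap[0,h_{\mathcal L}(m)]^2\notin\mathcal L$. Since $|\mathfrak L|<\dd$, there is $u\in\omega^\omega$ such that for each $\mathcal L$ we have $h_{\mathcal L}(m)\leq u(m)$ for some $m$. Then $P_\alpha=\bigcup_m\bigl(R_m\cap[0,u(m)]^2\bigr)$ satisfies (b) and is not in $\I_\alpha$.

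{\bf Choice of $g_\alpha$:} Consider a tuple $\tau=(\beta,\mathcal L,\xi_0,\dots,\xi_j)$, where $\beta,\xi_0,\dots,\xi_j\leq\alpha$ and $\mathcal L\in\mathfrak L$. For $\bar x\in\prod_{i\leq j}K_{\xi_i}$ and $m\in\omega$, the set
$$G_\tau(\bar x,m)=\{p\in P_\beta:\ |x_i(p)|<2^{-m}\text{ for all }i\leq j\}$$
is cofinite in $P_\beta$. So it is not in $\I_\alpha$, and some finite subset of it is not in $\mathcal L$. This finite set remains inside $G_\tau(\bar x',m)$ for $\bar x'$ near $\bar x$. By compactness there is $h_\tau(m)$ such that
\begin{equation}\label{uniform}
G_\tau(\bar x,m)\cap[0,h_\tau(m)]^2\notin\mathcal L\quad\text{for all }\bar x\in\prod_{i\leq j}K_{\xi_i}.
\end{equation}
There are fewer than $\dd$ tuples. So there is a strictly increasing $v\in\omega^\omega$ such that for each $\tau$ we have $h_\tau(m)\leq v(m)$ for some $m$. Put $g_\alpha(n,k)=\min\{m:n\leq v(m)\}$. Then (a) holds.

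If (c) failed, there would be $\tau$ and $\bar x$ as above, and $A\in\mathcal L$, with $P_\beta\subseteq A\cup\bigcup_{i\leq j}E(x_i,g_\alpha)$. Take $m$ with $h_\tau(m)\leq v(m)$. On the set in \eqref{uniform} we have $g_\alpha\leq m$, so this set misses every $E(x_i,g_\alpha)$. It is therefore a subset of $A$, which contradicts \eqref{uniform}. This completes the recursion.

Let $\I=\I_\dd$, and let $(A_i)\subseteq\I$. Since $\I\subseteq\Fin\otimes\Fin$, there is $\alpha$ such that for each $i$ almost all vertical sections of $A_i$ lie below $d_\alpha$. By (b) all $P_\alpha\cap A_i$ are finite, and by (c) $P_\alpha\notin\I$. So $\I$ is a weak P-ideal.

Finally, let $X$ be a union of fewer than $\cf(\dd)$ compact subspaces. A sequence of continuous functions on $X$ with pointwise limit $0$ is a continuous map $X\to c_0$. Its range lies in $\bigcup_{\xi\leq\alpha}K_\xi$ for some $\alpha<\dd$. By (a) we have $g_\alpha\in\D_\I$, and $g_\alpha$ is a witness.
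\end{proof}

In Theorem \ref{cfd} one cannot replace $\cf(\dd)$ by $\dd$, even for unions of singletons and for $\I$wQN-spaces.

\begin{thm}\label{forcing}
Assume GCH and let $\mu$ be a singular cardinal of uncountable cofinality. There is a ccc forcing extension in which $\bb=\omega_1$, $\dd=\cc=\mu$ and
$$\non(\I\text{wQN-space})\leq\cf(\mu)$$
for every weak P-ideal $\I$.
\end{thm}

The idea of handling larger and larger families in $\cf(\mu)$ layers is borrowed from Kunen's construction of locally compact linearly Lindel\"of spaces \cite{Kunen}. Our iterands are similar to the locally Cohen forcings used by Shelah and Stepr\=ans \cite{SS}.

\begin{proof}
Let $\theta=\cf(\mu)$. Choose regular cardinals $\lambda_i>\theta$, $i<\theta$, cofinal in $\mu$ and such that $\lambda_j^+\leq\lambda_i$ for $j<i$. By the relation $\lambda^+\not\to[\lambda^+]^2_{\lambda^+}$ for regular $\lambda$ (see \cite{Todorcevic}), there are colorings $c_i\colon[\lambda_i^+]^2\to\lambda_i$ such that
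\begin{equation}\label{strong}
c_i\bigl[[Y]^2\bigr]=\lambda_i\quad\text{for every }Y\subseteq\lambda_i^+\text{ of size }\lambda_i^+.
\end{equation}

{\bf Step 1:} \emph{the iteration.}

We define a finite support iteration $(\mathbb P_i,\dot{\mathbb Q}_i)_{i<\theta}$, and denote the extension by $\mathbb P_i$ by $V_i$. Inductively, $\mathbb P_i$ is ccc and has a dense subset of size at most $\lambda_i$. So in $V_i$ we can write $\omega^\omega=\{f^i_\gamma:\gamma<\lambda_i\}$.

A condition in $\mathbb Q_i$ is a triple $p=(F_p,n_p,s_p)$, where $F_p\subseteq\lambda_i^+$ is finite, $n_p\in\omega$ and $s_p\colon F_p\times n_p\to\omega$. We put $q\leq p$ if $F_q\supseteq F_p$, $n_q\geq n_p$, $s_q\supseteq s_p$ and
$$\max(s_q(\alpha,n),s_q(\beta,n))\geq f^i_{c_i(\alpha,\beta)}(n)$$
for all distinct $\alpha,\beta\in F_p$ and all $n\in[n_p,n_q)$. This forcing adds functions $h^i_\alpha\in\omega^\omega$, $\alpha<\lambda_i^+$, with
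\begin{equation}\label{pairs}
f^i_{c_i(\alpha,\beta)}\leq^*\max(h^i_\alpha,h^i_\beta)\quad\text{for }\alpha\neq\beta.
\end{equation}

Conditions $p,q$ are compatible if $n_p=n_q$ and $s_p\cup s_q$ is a function. By the $\Delta$-system lemma, $\mathbb Q_i$ is $\kappa$-Knaster for every regular uncountable $\kappa$. Finite support iterations preserve this property, so $\mathbb P_\theta$ has it too. Every real of $V_\theta$ belongs to some $V_i$ with $i<\theta$, so $\cc\leq\mu$ in $V_\theta$.

Moreover, \eqref{strong} holds in $V_\theta$. Indeed, suppose that $p$ forces that $\dot Y\subseteq\lambda_i^+$ has size $\lambda_i^+$ and omits the color $\gamma$. There are pairwise compatible conditions $p_\alpha\leq p$ forcing $\alpha\in\dot Y$, for $\lambda_i^+$ many $\alpha$. Two of these indices form a pair of color $\gamma$, a contradiction.

{\bf Step 2:} \emph{countable subforcings.}

For $Z\subseteq\lambda_i^+$ let $\mathbb Q_i|Z=\{p\in\mathbb Q_i:F_p\subseteq Z\}$, and let $p\mapsto p|Z$ be the natural restriction map. It preserves the order. If $q\in\mathbb Q_i|Z$ and $q\leq p|Z$, then $p$ and $q$ have a common extension $(F_p\cup F_q,n_q,s)$. To get it, extend $s_p\cup s_q$ by any sufficiently large values on $(F_p\setminus Z)\times[n_p,n_q)$. Thus $\mathbb Q_i|Z$ is a complete suborder of $\mathbb Q_i$. By the ccc, each real of $V_{i+1}$ is added over $V_i$ by a countable forcing $\mathbb Q_i|Z$.

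If $\dot f$ is a $\mathbb Q_i|Z$-name for an element of $\omega^\omega$ and $\alpha\notin Z$, then $h^i_\alpha\not\leq^*\dot f$ is forced. To see this, extend any condition to some $p$ with $\alpha\in F_p$ and $n_p$ as large as desired. Take $q\leq p|Z$ in $\mathbb Q_i|Z$ which decides $\dot f(n_p)$ and has $n_q>n_p$. In the common extension above, make $s(\alpha,n_p)$ larger than the decided value.

{\bf Step 3:} \emph{if $i<j\leq\theta$ and $f\in\omega^\omega\cap V_j$, then $\{\alpha:h^i_\alpha\leq^*f\}$ is countable.}

This is a standard preservation argument, by induction on $j$. The case $j=i+1$ follows from Step 2. Suppose that the statement holds for $j$. Then for any forcing in $V_j$, any condition $p$, any name $\dot f$ for an element of $\omega^\omega$ and any $m\in\omega$, the set
\begin{equation}\label{ctbl}
\{\alpha:\ p\Vdash\forall_{n\geq m}\ h^i_\alpha(n)\leq\dot f(n)\}
\end{equation}
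is countable. Indeed, choose in $V_j$ a function $f'$ such that for each $n$ some extension of $p$ forces $\dot f(n)=f'(n)$. Then $h^i_\alpha\leq^*f'$ for all $\alpha$ in \eqref{ctbl}.

At a successor step, $f$ is added by a countable forcing. So $\{\alpha:h^i_\alpha\leq^*f\}$ is covered by countably many sets of the form \eqref{ctbl}. At a limit of uncountable cofinality no new reals appear. Finally, let $j=\sup_kj_k$ with $i<j_k<j$. If $h^i_\alpha(n)\leq f(n)$ for all $n\geq m$, this is forced by a condition of the generic filter, and that condition lies in some $\mathbb P_{j_k}$. Over $V_{j_k}$ it is then forced by the trivial condition of the quotient forcing. So again countably many sets of the form \eqref{ctbl} suffice.

It follows that in $V_\theta$ we have $\bb=\omega_1$ and $\dd\geq\lambda_i^+$ for all $i$. Hence $\dd=\cc=\mu$.

{\bf Step 4:} \emph{the bound.}

In $V_\theta$ let $\I$ be a weak P-ideal, and list all sets $\B_\I(g,e)$ as $\B_\xi$, $\xi<\mu$. Put
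$$\Xi_i=\{\xi<\lambda_i:\ \omega^\omega\cap V_i\not\subseteq\B_\xi\}.$$
By Lemma \ref{B}(b), $\bigcup_{i<\theta}\Xi_i=\mu$. For $\xi\in\Xi_i$, the set $\{\alpha:h^i_\alpha\in\B_\xi\}$ has size at most $\lambda_i$. Otherwise \eqref{strong}, \eqref{pairs} and Lemma \ref{B}(a) would put every $f^i_\gamma$ into $\B_\xi$. Since $|\Xi_i|\leq\lambda_i$, there is $\alpha_i<\lambda_i^+$ with
$$h^i_{\alpha_i}\notin\bigcup_{\xi\in\Xi_i}\B_\xi.$$
No $\B_\xi$ contains the set $\{h^i_{\alpha_i}:i<\theta\}$. By Lemma \ref{B}(c), this set is not an $\I$wQN-space.
\end{proof}

\begin{cor}
\begin{itemize}
\item[(a)] The existence of a weak P-ideal $\I$ with $\non(\I\text{QN-space})=\dd$ is independent of ZFC. The same is true for $\non(\I\text{wQN-space})$.
\item[(b)] It is consistent that $\bb<\dd$ and yet $\non(\I\text{QN-space})=\non(\I\text{wQN-space})=\bb$ for all weak P-ideals $\I$.
\end{itemize}
\end{cor}

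\begin{proof}
If $\dd$ is regular, then by Theorem \ref{Kwela} both numbers equal $\dd$ for the ideal from Theorem \ref{cfd}. For the rest, apply Theorem \ref{forcing} with $\mu=\aleph_{\omega_1}$.
\end{proof}

\section{$\I$wQN-spaces for tall ideals}

Under $\pp=\cc$ we can say exactly which ideals distinguish the two weak notions. We use the method of Galvin and Miller \cite{GM}, which was applied to ideal versions of $\gamma$-sets in \cite{BSZ}.

\begin{thm}\label{tall}
Assume $\pp=\cc$. The following are equivalent for an ideal $\I$ on $\omega$:
\begin{itemize}
\item[(a)] $\I$ is tall;
\item[(b)] some subspace of the Cantor space is an $\I$wQN-space but not a wQN-space.
\end{itemize}
\end{thm}

\begin{proof}
The implication (b)$\Rightarrow$(a) is \cite[Corollary 3.4]{BDS}. Assume (a). List $\omega^\omega$ as $y_\alpha$, $\alpha<\cc$, and all double sequences of open subsets of $\Pow(\omega\times\omega)$ as $(U^\alpha_{k,n})$, $\alpha<\cc$. We choose recursively an infinite subset $x_\alpha$ of the graph of $y_\alpha$. Write
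$$X_\alpha=[\omega\times\omega]^{<\omega}\cup\{x_\beta:\beta<\alpha\}.$$

Call $\alpha$ \emph{active} if, for every $k$, each point of $X_\alpha$ lies in $U^\alpha_{k,n}$ for almost all $n$. Suppose that $\alpha$ is active. Since $|X_\alpha|<\bb$, there is $b\in\omega^\omega$ such that each point of $X_\alpha$ lies in $\bigcap_{n\geq b(k)}U^\alpha_{k,n}$ for almost all $k$. Define strictly increasing sequences $e_\alpha$ and $(a_k)$, with $a_0=0$, as follows. Given $a_k$, choose $e_\alpha(k)\geq b(k)$ such that $U^\alpha_{k,e_\alpha(k)}$ contains all subsets of $a_k\times a_k$. By openness, for sufficiently large $a_{k+1}$ it also contains all sets disjoint from
$$B_k=(a_{k+1}\times a_{k+1})\setminus(a_k\times a_k).$$
Let $\pi_\alpha\colon\omega\times\omega\to\omega$ be the finite-to-one map with value $k$ on $B_k$.

For each active $\beta\leq\alpha$, tallness implies that every infinite set has an infinite subset $x$ with $\pi_\beta[x]\in\I$. This property passes to almost subsets of $x$. Since $\alpha<\pp$, a $\subseteq^*$-decreasing recursion gives an infinite $x_\alpha\subseteq y_\alpha$ such that $\pi_\beta[x_\alpha]\in\I$ for all active $\beta\leq\alpha$. Put $X=X_\cc$.

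Let $(f_n)$ be continuous functions on $X$ with pointwise limit $0$. Take $\alpha$ such that $U^\alpha_{k,n}\cap X=\{x:|f_n(x)|<2^{-k}\}$ for all $k,n$. Then $\alpha$ is active. The set $\{k:|f_{e_\alpha(k)}(x)|\geq2^{-k}\}$ is finite for $x\in X_\alpha$, and is contained in $\pi_\alpha[x]\in\I$ for $x\in X\setminus X_\alpha$. So $X$ is an $\I$wQN-space.

Now let $f_n(x)=\sum\{2^{-m}:(m,n)\in x\}$. These functions are continuous and tend to $0$ on $X$. Given a strictly increasing $e$ and $g\in\D_\Fin$, choose $k_0<k_1<\cdots$ with $g(k_m)\geq m$, and then $\alpha$ with $y_\alpha(m)=e(k_m)$ for all $m$. For infinitely many $m$ we have $(m,e(k_m))\in x_\alpha$, and so $f_{e(k_m)}(x_\alpha)\geq2^{-g(k_m)}$. By Lemma \ref{basic}(a), $X$ is not a wQN-space.
\end{proof}

\begin{rem}
Theorem \ref{tall} applies, for instance, to the ideal of sets of density zero. So Theorem \ref{analytic} cannot be strengthened in ZFC to say that $\I$wQN-spaces are wQN-spaces for analytic weak P-ideals $\I$. We do not address here whether this stronger statement is consistent.
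\end{rem}

\end{document}
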